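# A short proof of the Averkov–Schymura theorem on relaxation complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averkov and Schymura proved that the real and rational relaxation complexities of a finite set of lattice points agree up to dimension four and are computable up to dimension three. They proved both statements in every dimension under any of three natural conditions. We give a short, self-contained proof of all these results. The main new step is a compactness argument in dimension three. It replaces their use of quantifier elimination and of the classification of maximal lattice-free polyhedra. Together with a known lower bound, it also proves the finite certificate conjecture of Averkov, Hojny and Schymura.

## 1. Introduction

Let $X\subseteq\mathbb Z^d$ be finite and *lattice-convex*, that is, $X=\operatorname{conv}(X)\cap\mathbb Z^d$. A *relaxation* of $X$ is a system of linear inequalities and equations, or the polyhedron it defines, whose set of integer solutions is $X$. Following Kaibel and Weltge [KW], let $\operatorname{rc}(X)$ be the least number of inequalities in a relaxation. Define $\operatorname{rc}_{\mathbb Q}(X)$ in the same way with rational coefficients.

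The *width* of a set is the minimum, over nonzero integer linear forms $u$, of $\max u-\min u$ on the set. The *finiteness threshold width* $w^\infty(d)$ of [BHHS] is the least integer $w\ge0$ with the following property: for every $N$, up to unimodular equivalence, only finitely many lattice $d$-polytopes with $N$ lattice points have width greater than $w$.

**Theorem A** (Averkov–Schymura [AS, Theorems 1.2 and 1.3]). *Let $X\subseteq\mathbb Z^d$ be finite and lattice-convex, and consider the conditions:*

- *(a) $X$ meets every residue class of $\mathbb Z^d$ modulo $2$;*
- *(b) $\operatorname{conv}(X)$ has an interior lattice point;*
- *(c) $X$ has width greater than $w^\infty(d)$.*

*Then:*

1. *If $\dim X\le4$ or one of (a)–(c) holds, then $\operatorname{rc}(X)=\operatorname{rc}_{\mathbb Q}(X)$.*
2. *There is an algorithm that computes this number whenever $\dim X\le3$ or one of (a)–(c) holds.*

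### Previous work

The planar case is due to Weltge [W]. The bound $4$ in part 1 is sharp, by Aprile, Averkov, Di Summa and Hojny [AADH]. Averkov, Keil and Weltge [AKW] recently showed that the vertex set of the standard $d$-simplex has $\operatorname{rc}=\Theta(\log d)$, whereas $\operatorname{rc}_{\mathbb Q}=d+1$.

The only proof of Theorem A that I know is the original one. It uses:

- for $d\le4$, Lovász's structure theorem for maximal lattice-free sets and the classification of these sets in the plane;
- for (b), a bound of Averkov, Krümpelmann and Nill on the coefficient of asymmetry;
- for (c), the decidability of Presburger arithmetic;
- for $d=3$, the same asymmetry bound, the classification of three-dimensional maximal lattice-free lattice polyhedra, a mixed-integer quantifier elimination procedure, and an analysis of seven cases.

### What is new

The proof below uses none of these ingredients. Beyond basic facts on convexity, lattices and linear programming, it needs only Pick's formula and the uniform approximation of continuous periodic functions by trigonometric polynomials. One brute-force algorithm covers all cases.

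In dimension three the proof gives more. For full-dimensional $X$, put
$$Y_n=(\mathbb Z^d\cap[-n,n]^d)\setminus X .$$
Let $\ell_n(X)$ be the least number of inequalities in a system satisfied by every point of $X$ and by no point of $Y_n$. As in [AHS], put $\operatorname{rc}_\square(X)=\max_n\ell_n(X)$.

**Theorem B.** *Every finite, full-dimensional, lattice-convex $X\subseteq\mathbb Z^3$ satisfies*
$$\operatorname{rc}(X)=\operatorname{rc}_{\mathbb Q}(X)=\max\{4,\operatorname{rc}_\square(X)\}.$$

In Section 7 we deduce Conjecture 10 of [AHS], which to my knowledge was open.

### Credit for ideas

Observers were introduced in [AS], following Weltge's guard sets [W]. The short finiteness arguments for (a) and (c) also come from [AS], and we repeat them. The algorithm is a variant of the scheme of matching lower and upper bounds in [AHS]. Lemma 3 is proved by Weyl's method of exponential sums, and Lemma 5 is part of the known classification of hollow lattice polygons. Projecting onto hollow polytopes is the point of view of [NZ], [BS] and [BHHS], and the first assertion of Lemma 8 could also be deduced from [BS]. We prove everything we need directly.

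## 2. Observers and the algorithm

Each of (a)–(c) forces $\dim X=d$. In the other cases we may pass to the affine hull of $X$, because equations are not counted. The case $|X|\le1$ is trivial. So **from now on $\dim X=d\ge1$**. Write
$$K=\operatorname{conv}(X),\qquad K_p=\operatorname{conv}(X\cup\{p\}).$$
An affine function $f$ is *valid* if $f\ge0$ on $X$. It *cuts off* $p$ if $f(p)<0$. A full-dimensional polytope is *hollow* if it has no interior lattice point. In particular, the one-point space $\mathbb R^0$ is not hollow.

A rational relaxation is bounded, since otherwise it would contain a rational ray starting at a point of $X$. Hence
$$\operatorname{rc}_\square(X)\le\operatorname{rc}(X)\le\operatorname{rc}_{\mathbb Q}(X)\qquad\text{and}\qquad d+1\le\operatorname{rc}_{\mathbb Q}(X).\tag{1}$$

**Lemma 1.** *There is an algorithm that computes $\operatorname{rc}_{\mathbb Q}(X)$ for every $X$ with $\operatorname{rc}_{\mathbb Q}(X)=\max\{d+1,\operatorname{rc}_\square(X)\}$.*

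*Proof.* For $n=1,2,\dots$ do the following. Compute $\ell_n(X)$: try all partitions of $Y_n$, and test by linear programming whether each part can be cut off by one valid function. Put $k_n=\max\{d+1,\ell_n(X)\}$. List all systems of $k_n$ inequalities with integer coefficients in $[-n,n]$. If one of them defines a bounded polyhedron whose set of lattice points is $X$, output $k_n$ and stop.

By (1), any output is correct. Under the hypothesis, $k_n=\operatorname{rc}_{\mathbb Q}(X)$ for all large $n$, so the algorithm stops. ∎

An *observer* is a point $p\in\mathbb Z^d\setminus X$ with $K_p\cap\mathbb Z^d=X\cup\{p\}$.

**Lemma 2.** *For every $y\in\mathbb Z^d\setminus X$ there is an observer $q$ such that every valid function cutting off $q$ also cuts off $y$. Hence valid functions that together cut off all observers define a relaxation. If there are only finitely many observers, then $\operatorname{rc}_\square(X)=\operatorname{rc}(X)=\operatorname{rc}_{\mathbb Q}(X)$.*

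*Proof.* Choose a lattice point $q\in K_y\setminus X$ for which $K_q$ is minimal under inclusion. Then $q$ is an observer. A valid function that is nonnegative at $y$ is nonnegative on $K_y$, and so at $q$.

Now suppose that $Y_n$ contains all observers, and take $\ell_n(X)$ valid functions that cut off $Y_n$. Add a small positive constant to each, and then approximate it by a rational function. The new functions are still valid and cut off $Y_n$, so they define a rational relaxation. Now use (1). ∎

## 3. Two tools

The first tool is a finite form of Kronecker's theorem.

**Lemma 3.** *Let $m,N\ge1$, and let $B\subseteq\mathbb R^m$ have nonempty interior. There are a finite set $U$ of nonzero integer linear forms and a constant $c>0$ with the following property. If $|u(v)|>c$ for all $u\in U$, then every translate of $B+[0,v]$ contains at least $N$ lattice points.*

*Proof.* First let $N=1$. Take a continuous $\mathbb Z^m$-periodic function that has positive mean and equals $-1$ outside $B+\mathbb Z^m$. Approximating it uniformly, we get a real trigonometric polynomial
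$$\varphi(x)=c_0+\sum_{u\in U}c_u e^{2\pi i u(x)},\qquad c_0>0,\quad 0\notin U,$$
that is negative outside $B+\mathbb Z^m$. If all $|u(v)|$ are large enough, then for every $a\in\mathbb R^m$,
$$\int_0^1\varphi(-a-sv)\,ds\ \ge\ c_0-\sum_{u\in U}\frac{|c_u|}{\pi|u(v)|}\ >\ 0 .$$
So $-a-sv\in B+\mathbb Z^m$ for some $s\in[0,1]$. This says that $a+B+[0,v]$ contains a lattice point.

For general $N$, apply this to $B/N$ and $v/N$. Every translate of $B+[0,v]$ then meets $N\mathbb Z^m$. Hence every translate meets each of the $N^m$ cosets of $N\mathbb Z^m$ in $\mathbb Z^m$. ∎

We apply the lemma inside rational subspaces $V\subseteq\mathbb R^d$, with the lattice $V\cap\mathbb Z^d$. For $r\ne0$, let $V(r)$ be the smallest rational subspace containing $r$. No nonzero integer form on $V(r)$ vanishes at $r$. Taking $v=tr$ with $t\to\infty$ therefore gives the following.

**Corollary 4.** *Let $z\in\mathbb Z^d$, and let $B\subseteq z+V(r)$ have nonempty interior in $z+V(r)$. Then $B+\mathbb R_{\ge0}r$ contains infinitely many lattice points.*

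The second tool concerns polygons.

**Lemma 5.** *A hollow lattice polygon $Q$ that is not a triangle has width one. In particular, a hollow lattice polygon has at most four vertices.*

*Proof.* Take a convex lattice quadrilateral in $Q$ of least area. It has no interior lattice point. It has no lattice point inside an edge either, since that point could replace an endpoint of the edge. By Pick's formula, any three of its vertices span a triangle of area $\frac12$. So in suitable lattice coordinates it is $[0,1]^2$. Its corners lie on the boundary of $Q$.

Suppose that $Q$ does not have width one. After reflections preserving the square, $Q$ has vertices $p$ and $q$ with $p_1\ge2$ and $q_2\ge2$. We have $p_2\ge0$, since otherwise $(1,0)$ would be interior to the triangle with vertices $(0,0),(1,1),p$. Likewise $q_1\ge0$.

Let $\alpha x_1+\beta x_2\le\alpha+\beta$ support $Q$ at $(1,1)$. The corners of the square give $\alpha,\beta\ge0$. Evaluating at $p$ and $q$ gives $2\alpha\le\alpha+\beta$ and $2\beta\le\alpha+\beta$. Hence $\alpha=\beta>0$, which forces $p=(2,0)$ and $q=(0,2)$.

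The triangle with vertices $(0,0),p,q$ lies in $Q$, and the midpoints of its edges lie on the boundary of $Q$. So each of its edges lies on a supporting line, and $Q$ equals this triangle. This is a contradiction. ∎

A *projection along* a rational subspace $V$ is a linear map $\pi:\mathbb R^d\to\mathbb R^e$ with kernel $V$ and $\pi(\mathbb Z^d)=\mathbb Z^e$. The fibre $K\cap\pi^{-1}(y)$ over an interior point $y$ of $\pi(K)$ has dimension $\dim V$.

## 4. Dimension at most four

**Proposition 6.** *If $d\le4$, then every relaxation is bounded, and $\operatorname{rc}(X)=\operatorname{rc}_{\mathbb Q}(X)$.*

*Proof.* An unbounded relaxation contains $K+\mathbb R_{\ge0}r$ for some $r\ne0$. Let $m=\dim V(r)$, and let $\pi$ be a projection along $V(r)$. We claim that
$$\text{every nonempty fibre }F=K\cap\pi^{-1}(z)\text{ with }z\in\mathbb Z^{d-m}\text{ has dimension at most }m-2.\tag{2}$$
Indeed, $F$ is a rational polytope, and $r$ lies in no proper rational subspace of $V(r)$. If $\dim F\ge m-1$, then $F+[0,r]$ therefore has dimension $m$. Corollary 4 then puts infinitely many lattice points in the relaxation, which is impossible.

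By (2), $m\ge2$ and $\pi(K)$ is hollow, so $d-m\ge1$. Two possibilities remain.

If $d-m=1$, then $\pi(K)$ is a unit segment. So $X$ lies in two fibres, each containing at most $d-2$ affinely independent points. This gives $d+1\le2(d-2)$, which is false for $d\le4$.

Otherwise $d=4$ and $m=2$. By (2), each vertex of $K$ is the only point in its fibre. Its image is therefore not a convex combination of the images of the other vertices. So $\pi(K)$ has at least five vertices, contradicting Lemma 5.

Thus an optimal relaxation $\{f_1\ge0,\dots,f_k\ge0\}$ lies in the interior of a cube $C$. The function $\min_i f_i$ is negative on the compact set $\partial C\cup((C\cap\mathbb Z^d)\setminus X)$. It stays negative there when we replace the $f_i$ by nearby rational valid functions, as in Lemma 2. The new polyhedron contains $X$ and misses $\partial C$, so it lies in $C$. Hence it is a rational relaxation. ∎

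## 5. Conditions (a), (b) and (c)

**Proposition 7.** *For every infinite set of observers there are an infinite subset $O$ and a projection $\pi:\mathbb R^d\to\mathbb R^e$ with $1\le e<d$ such that $\pi(O)$ is a single point $a$ and*
$$Q=\operatorname{conv}(\pi(K)\cup\{a\})$$
*is hollow.*

*Proof.* Choose an infinite subset $O$ whose affine hull has least dimension. Let $V\ne\{0\}$ be the direction space of this hull, and let $\pi$ be a projection along $V$. It suffices to show that $Q$ is hollow, since this implies $e\ge1$.

Suppose that $z$ is an interior lattice point of $Q$. Then $z$ is a proper convex combination of an interior point of $\pi(K)$ and a point of $Q$. Hence
$$z=(1-\lambda)y+\lambda a\qquad\text{with } y\in\operatorname{int}\pi(K),\ 0\le\lambda<1 .$$
For a fixed $\mu\in(\lambda,1)$ close to $\lambda$, we also have $z=(1-\mu)y'+\mu a$ with $y'\in\pi(K)$. Let $F=K\cap\pi^{-1}(y)$, and fix $x\in F$ and $x'\in K\cap\pi^{-1}(y')$.

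For $p\in O$, the convex set $K_p\cap\pi^{-1}(z)$ contains both $(1-\lambda)F+\lambda p$ and the segment from $(1-\lambda)x+\lambda p$ to $(1-\mu)x'+\mu p$. So it contains half their Minkowski sum. This is a translate of $B+[0,v_p]$, where
$$B=\tfrac{1-\lambda}{2}(F-x),\qquad v_p=\tfrac12\big((\mu-\lambda)p+(1-\mu)x'-(1-\lambda)x\big)\in V .$$

The set $B$ does not depend on $p$ and has nonempty interior in $V$, while $K_p$ has only $|X|+1$ lattice points. By Lemma 3 with $N=|X|+2$, there is one nonzero integer form $u$ on $V$ such that $|u(v_p)|\le c$ for infinitely many $p\in O$. Fix one such point $p_0$. For these $p$, the integers
$$u(p-p_0)=\frac{2\,u(v_p-v_{p_0})}{\mu-\lambda}$$
are bounded, so infinitely many of them coincide. This gives an infinite subset of $O$ with a smaller affine hull, a contradiction. ∎

**Proof of Theorem A under (a), (b) or (c), and for $d\le2$.** By Lemmas 1 and 2, it suffices to show that there are only finitely many observers.

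Under (a), an observer $p$ is congruent modulo $2$ to some $x\in X$. The lattice point $(p+x)/2$ lies in $K_p$ and differs from $p$, so it lies in $X$. Thus $p\in2X-X$.

Under (b), an interior lattice point of $K$ is mapped by every projection $\pi$ to an interior lattice point of $\pi(K)$. So the conclusion of Proposition 7 is impossible.

Under (c), the polytopes $K_p$, for observers $p$, have $|X|+1$ lattice points and width greater than $w^\infty(d)$. By the definition of $w^\infty(d)$, their volumes are bounded. The volumes are also bounded for $d=1$, trivially, and for $d=2$, by Pick's formula. Since $K$ contains a ball, a bound on the volume of $K_p$ bounds $|p|$. ∎

By Proposition 6 and Lemma 1, the rest of Theorem A follows from Theorem B.

## 6. Dimension three

Let $d=3$. Let $H$ be the set of affine functions $h$ with integer coefficients and $h(X)=\{0,1\}$. This set is finite, because an affine function is determined by its values on $X$. Say that a sequence $(p_n)$ *escapes in direction* $r$ if $|p_n|\to\infty$ and $p_n/|p_n|\to r$.

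We will take systems that cut off more and more observers and pass to a limit. Such an argument can fail only if an inequality converges to $h\ge0$ for some $h\in H$. We prevent this by first moving every inequality away from $H$, which turns out to cost nothing.

### 6.1 Escaping observers

**Lemma 8.** *If observers $p_n$ escape in direction $r$, then some $h\in H$ satisfies $h(p_n)=1$ for infinitely many $n$. For this $h$, the set $X\cap\{h=1\}$ lies on a line parallel to $r$.*

*Proof.* Apply Proposition 7 to the set of all $p_n$. We claim that $Q$ has width one. This is clear if $e=1$, so let $e=2$.

No lattice point $z$ of $\pi(K)$ has the form $(1-\lambda)y+\lambda a$ with $y\in\pi(K)$ and $0<\lambda\le1$. Otherwise, take $x,x'\in K$ over $z$ and $y$. For $p\in O$, the points $x$ and $(1-\lambda)x'+\lambda p$ of $K_p$ both lie on the lattice line $\pi^{-1}(z)$. Their distance is unbounded as $p$ varies, although $K_p$ has only $|X|+1$ lattice points.

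Taking $z=a$ shows that $a\notin\pi(K)$, so $a$ is a vertex of $Q$. Taking $z$ to be a vertex of $\pi(K)$ shows that $z$ remains a vertex of $Q$. Thus $Q$ has at least four vertices, and Lemma 5 proves the claim.

Pulling back by $\pi$ gives $h\in H$ that is constantly $0$ or constantly $1$ on $O$. Replace $h$ by $1-h$ if necessary.

Finally, let $x\ne x'$ be points of $X\cap\{h=1\}$. For $p\in O$, the triangle with vertices $x,x',p$ lies in the plane $\{h=1\}$ and has bounded area by Pick's formula. So $O$ stays within bounded distance of the line through $x$ and $x'$. Hence $r$ is parallel to that line. ∎

**Lemma 9.** *If $h_1,h_2,h_3\in H$ and $h_1+h_2+h_3=1$, then $\operatorname{rc}_{\mathbb Q}(X)=4$.*

*Proof.* The map $(h_1,h_2,h_3)$ sends $X$ onto the three unit vectors. Their preimages are parallel lines, with primitive direction vector $v$, say. On the $i$-th line, $X$ consists of points $b_i,b_i+v,\dots,b_i+m_iv$.

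Let $s$ be the affine function that vanishes at $b_1,b_2,b_3$ and satisfies $s(x+v)=s(x)+1$. Put $t=\sum_i m_ih_i-s$. Then $X$ is the set of lattice points on the three lines with $s\ge0$ and $t\ge0$. Choose a rational $\varepsilon>0$ with $3\varepsilon\sum_i m_i<1$. The four rational inequalities
$$s\ge0,\qquad h_i+\varepsilon t\ge0\quad(i=1,2,3)$$
hold on $X$.

Conversely, let $x$ be an integer solution, and put $\mu=-\min_i h_i(x)$. If $\mu\ge1$, then $h_i(x)\le1+2\mu\le3\mu$ for all $i$, and so
$$\mu\le\varepsilon t(x)\le3\varepsilon\mu\sum_i m_i<\mu ,$$
which is absurd. Hence all $h_i(x)\ge0$. So $x$ lies on one of the three lines, and some $h_i(x)$ is zero. This gives $t(x)\ge0$, so $x\in X$. The lower bound is (1). ∎

**Lemma 10.** *Suppose that $\operatorname{rc}_{\mathbb Q}(X)\ge5$, and let $p_n,r,h$ be as in Lemma 8.*

1. *The only members of $H$ that are constant in direction $r$ are $h$ and $1-h$.*
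2. *The face $F=K\cap\{h=0\}$ is a facet of $K$, and $\operatorname{relint}F+\mathbb R_{\ge0}r$ contains infinitely many lattice points.*

*Proof.* Put $X_1=X\cap\{h=1\}$. The function $h$ is constant in direction $r$, because $h(p_n)=1$ infinitely often.

(1) Let $g\in H$ be constant in direction $r$. By Lemma 8 it is constant on $X_1$. Replacing $g$ by $1-g$ if necessary, assume that $g=0$ on $X_1$. Then $1-g-h$ takes only the values $0$ and $1$ on $X$, and it vanishes on $X_1$. By Lemma 9 it is not in $H$. So it vanishes on all of $X$, and $g=1-h$.

(2) If $F$ were contained in a line, then $K$ would have at most four vertices. It would be a tetrahedron, contrary to $\operatorname{rc}_{\mathbb Q}(X)\ge5$. So $F$ is a facet.

The space $V(r)$ lies in the direction space of $F$. If $\dim V(r)=2$, apply Corollary 4.

If $\dim V(r)=1$, choose an integer affine function $g$, constant in direction $r$, such that $(g,h)$ maps $\mathbb Z^3$ onto $\mathbb Z^2$. Adding to $g$ an integer and an integer multiple of $h$, we arrange that $\min_F g=0$ and that $g=0$ on $X_1$. Since $F$ is two-dimensional, $g$ is not constant on $F$. So $g\notin H$ by part 1, and therefore $\max_F g\ge2$. The lattice line $\{g=1,\ h=0\}$ thus meets $\operatorname{relint}F$, and it is parallel to $r$. ∎

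### 6.2 Proof of Theorem B

By Proposition 6, $\operatorname{rc}(X)=\operatorname{rc}_{\mathbb Q}(X)$. In view of (1), we may assume that $\operatorname{rc}_{\mathbb Q}(X)\ge5$, and we must find a relaxation with at most $k=\operatorname{rc}_\square(X)$ inequalities.

**Step 1.** *For each $g\in H$, the ratio $(1+|p|)/|g(p)|$ is bounded on the observers $p$ with $g(p)<0$.*

Otherwise the ratio tends to infinity along a sequence of such observers $p_n$. Since $|g(p_n)|\ge1$, a subsequence escapes in some direction $r$. Since $g(p_n)/|p_n|\to0$, the function $g$ is constant in direction $r$. By Lemmas 8 and 10(1), $g(p_n)\in\{0,1\}$ for infinitely many $n$, a contradiction.

**Step 2: moving inequalities away from $H$.** Fix $o\in\operatorname{int}K$. Every nonzero valid function has a positive multiple in the set
$$G=\{f\text{ valid}: f(o)=1\}.$$
This set is compact, because $K$ contains a ball around $o$. For $h\in H$, put $\hat h=h/h(o)\in G$.

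In the space of affine functions, choose pairwise disjoint closed balls $D_h$ centred at the functions $\hat h$. Take them so small that every $f\in D_h$

- is positive on $X\cap\{h=1\}$, and
- cuts off every observer $p$ with $h(p)<0$.

The second condition can be met by Step 1, because $|f(p)-\hat h(p)|\le\|f-\hat h\|\,(1+|p|)$, where $\|\cdot\|$ is the Euclidean norm of the coefficient vector. Let
$$G'=G\setminus\bigcup_{h\in H}\operatorname{int}D_h .$$
Then $G'$ is compact and contains no $\hat h$.

*Claim. For every $f\in G$ there is $f'\in G'$ that cuts off every observer cut off by $f$.*

We may assume that $f\in\operatorname{int}D_h$ for some $h$. We may also assume that $f\ne\hat h$. Indeed, by the second condition, $\hat h$ can first be replaced by $(1-\eta)\hat h+\eta\in G\cap\operatorname{int}D_h$ for a small $\eta>0$.

Now push $f$ radially to the boundary of $D_h$:
$$f'=\lambda f-(\lambda-1)\hat h\in\partial D_h,\qquad\lambda>1 .$$
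On $X\cap\{h=0\}$ we have $f'=\lambda f\ge0$. On $X\cap\{h=1\}$ we have $f'>0$ by the first condition. Also $f'(o)=1$. So $f'\in G'$.

Let $p$ be an observer with $f(p)<0$. If $h(p)\ge0$, then $f'(p)\le\lambda f(p)<0$. If $h(p)<0$, then $f'(p)<0$ by the second condition. This proves the claim.

**Step 3: compactness.** By the claim and the definition of $k$, for every $n$ there is a system $S_n$ of at most $k$ functions in $G'$ that cuts off all observers in $Y_n$.

Suppose that no $S_n$ defines a relaxation. By Lemma 2, each $S_n$ fails to cut off some observer $p_n$, which must lie outside $[-n,n]^3$. Pass to a subsequence along which $p_n$ escapes in a direction $r$. Take $h$ from Lemma 8 and let $F=K\cap\{h=0\}$. By Lemma 10(2), there is a lattice point
$$y=y_0+\tau r\notin X\qquad\text{with } y_0\in\operatorname{relint}F,\ \tau\ge0 .$$

For large $n$, the set $Y_n$ contains the observer that Lemma 2 assigns to $y$. So some $f_n\in S_n$ cuts off $y$. Passing to a further subsequence, $f_n\to f\in G'$, and $f(y)\le0$.

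Dividing the inequality $f_n(p_n)\ge0$ by $|p_n|$ and taking the limit shows that $f$ is nondecreasing in direction $r$. Hence $f(y_0)\le f(y)\le0$. But $f\ge0$ on $K$, and $y_0$ lies in the relative interior of the facet $F$. So $f$ vanishes on $F$, and $f(o)=1$ gives $f=\hat h$. This contradicts $f\in G'$.

Thus some $S_n$ defines a relaxation. This proves Theorem B and completes the proof of Theorem A. ∎

## 7. Two complements

**Finite certificates.** Averkov, Hojny and Schymura proved, with computer assistance, that every finite, full-dimensional, lattice-convex $X\subseteq\mathbb Z^3$ satisfies $\operatorname{rc}_\square(X)\ge4$ [AHS, Proposition 9]. That result was not used above. Combined with Theorem B, it gives $\operatorname{rc}(X)=\operatorname{rc}_\square(X)$, which is their Conjecture 10.

**Corollary C.** *For every finite, full-dimensional, lattice-convex $X\subseteq\mathbb Z^3$ there is a finite set $Y\subseteq\mathbb Z^3\setminus X$ such that separating $X$ from $Y$ already requires $\operatorname{rc}(X)$ inequalities.*

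The corresponding statement fails for the standard simplex in dimension four [AHS].

**The logarithmic lower bound.** The remaining theorem in the introduction of [AS] states that $\operatorname{rc}(X)>\log_2d-\log_2\log_2d$ for $d=\dim X\ge4$. Their pigeonhole argument needs only Corollary 4, so we include it for completeness.

Let $P$ be a relaxation with $k$ inequalities, and suppose that $d\ge k2^k$. Among $d+1$ affinely independent points of $X$, some $k+1$ have the same set of tight inequalities. Let $A$ be their affine hull and $z$ one of them. Then $P\cap A$ is a $k$-dimensional polyhedron with $z$ in its relative interior. It has at most $k$ facets, so it has a recession direction $r\ne0$. Since $A$ is rational, $z+V(r)\subseteq A$. Corollary 4, applied to a small neighbourhood of $z$ in $z+V(r)$, gives infinitely many lattice points in $P$, which is impossible. Hence $d<k2^k$, and the bound follows.
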